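# How far Maurer's homotopy theorem extends: the discrete connectivity of basis graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maurer's homotopy theorem says that the discrete fundamental group $A_1$ of a matroid basis graph is trivial. Ding and Kim extended it to delta-matroids and integral polymatroids. We prove that $A_1=A_2=0$ for every jump system, hence for every delta-matroid. We prove that also $A_3=0$ for every jump system of constant parity, hence for all matroids, integral polymatroids and even delta-matroids. Both ranges are optimal: a six-element delta-matroid has $A_3\neq0$, and the matroid $R_8$ has $A_4\ne0$.

## 1. Introduction

A *step* from $x\in\mathbb Z^n$ toward $y$ is a vector $s=\pm\mathbf e_i$ with $\|x+s-y\|_1<\|x-y\|_1$. A nonempty set $J\subseteq\mathbb Z^n$ is a *jump system* [BC] if, for all $x,y\in J$ and every step $s$ from $x$ toward $y$, either $x+s\in J$, or $x+s+t\in J$ for some step $t$ from $x+s$ toward $y$. It is *even* if the coordinate sums of its points all have the same parity. Its *basis graph* $G_J$ has vertex set $J$, with $x$ and $y$ adjacent when $\|x-y\|_1\in\{1,2\}$.

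Delta-matroids are the jump systems contained in $\{0,1\}^n$. The bases of a matroid or of an integral polymatroid form an even jump system. In all these cases $G_J$ is the basis graph studied in [DK].

A *graph map* sends adjacent vertices to adjacent or equal vertices. The *discrete homotopy group* $A_k(G,v)$ of [BKLW] consists of the based homotopy classes of graph maps from the grid $\mathbb Z^k$ to $G$ that equal $v$ outside a finite set. For a connected graph, $A_1=0$ holds exactly when any two walks with the same endpoints are combinatorially homotopic in Maurer's sense.

**Previous results.** The vanishing of $A_1(G_J)$ was proved by Maurer [Ma] for matroids, by Wenzel [We] for even delta-matroids, and by Ding and Kim [DK, Theorems 1.2 and 1.3] for all delta-matroids and integral polymatroids.

In higher degrees, Ding and Kim observe that the cellular chain complex of the basis polytope is acyclic. Misawa, Nishimura, Saito and Tanaka [MNST] proved that basis graphs of even delta-matroids have diagonal magnitude homology, crediting the matroid case to Koizumi. By Asao [As], the reduced path homology of these graphs therefore vanishes in all degrees. Neither statement controls the groups $A_k$, as part (c) below shows. I know of no earlier result on $A_k$, $k\ge2$, for general basis graphs.

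**Main Theorem.**

- **(a)** For every jump system $J$, the graph $G_J$ is connected and $A_1(G_J)=A_2(G_J)=0$.
- **(b)** If $J$ is even, then also $A_3(G_J)=0$.
- **(c)** There is a delta-matroid $D_6$ on six elements with $A_3(G_{D_6})\neq0$. The eight-element matroid $R_8$ has $A_4(G_{R_8})\neq0$.

Thus the optimal connectivity is exactly 3 for matroids, integral polymatroids and even delta-matroids. It is exactly 2 for delta-matroids and jump systems.

Following Ding and Kim, we use the basis polytope. The new difficulty is that a discrete cube in the graph can pass through the interior of the polytope. Sections 3 and 4 push all low-dimensional cubes to the boundary. Sections 5–7 exhibit cubes for which this is impossible.

## 2. Preliminaries

Let $Q_k$ be the cube graph on $\{0,1\}^k$. We write $x^m$ for $x$ with coordinate $m$ changed, $x^{mn}$ for $(x^m)^n$, and $\bar x$ for the vertex opposite $x$.

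A *$k$-cube* in $G$ is a graph map $Q_k\to G$. Let $C_k(G)$ be the free abelian group on the $k$-cubes, modulo the *degenerate* cubes, which are those independent of some coordinate. The usual signed sum of facets makes $C_*(G)$ a chain complex. Its homology $H_*(G)$ is the *discrete cubical homology* of $G$.

Two graph maps $g,h$ are *close* if $g(x)$ and $h(x)$ are equal or adjacent for every $x$. Two close $k$-cubes form a $(k+1)$-cube $[g,h]$. Its facets are $g$, $h$, and one *side facet* over each facet of $Q_k$.

A graph is *contractible* if a finite sequence of successively close maps joins its identity to a constant map. Cartesian products of contractible graphs are contractible, by contracting one factor at a time. A graph or chain complex is *$k$-acyclic* if $H_0=\mathbb Z$ and $H_1=\dots=H_k=0$.

We view a delta-matroid $D$ on a ground set $E$ as a nonempty family of *feasible* subsets of $E$ satisfying the exchange axiom: for $X,Y\in D$ and $e\in X\triangle Y$, there is $e'\in X\triangle Y$, possibly equal to $e$, with $X\triangle\{e,e'\}\in D$. Put $d(X,Y)=|X\triangle Y|$ and $\bar X=E\setminus X$. Let $P_D$ be the convex hull of the indicator vectors of the feasible sets.

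We use four known facts.

- **(F1)** $A_1(G)$ is the fundamental group of the complex obtained from $G$ by filling all 3- and 4-cycles [BKLW, Proposition 5.12].
- **(F2)** Close maps induce the same map on $H_*$ [BCW]. Hence a contractible graph is $k$-acyclic for all $k$. It also has $A_1=0$, by (F1).
- **(F3)** If $G$ is connected, $k\ge2$, and $A_1(G)=\dots=A_{k-1}(G)=0$, then $A_k(G)\cong H_k(G)$. This is the discrete Hurewicz theorem [CK].
- **(F4)** A 0/1-polytope is of the form $P_D$ if and only if each edge is a translate of a vector $\mathbf e_i$ or $\mathbf e_i\pm\mathbf e_j$ [GS, BGW]. A short proof is in [DK].

By (F4), $G_D$ contains the graph of $P_D$ and so is connected. Also, the vertices of each nonempty face $F$ of $P_D$ form a delta-matroid. We denote its basis graph by $G_F$.

**Words.** Suppose $E$ is partitioned into $k$ pairs $p_l$. In each pair, name one subset $0$ and its complement $1$; these are the *digits*. Name the other two subsets $+$ and $-$; these are the *signs*. Subsets of $E$ then become words of length $k$.

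In one position, two different digits or two different signs contribute 2 to the distance $d$. A digit and a sign contribute 1. Complementation swaps $0\leftrightarrow1$ and $+\leftrightarrow-$. We identify $Q_k$ with the set of *digit words*, those without signs.

## 3. Reductions and small cases

**Lemma 1.** For every finite jump system $J$, the graph $G_J$ is a retract of $G_D$ for some delta-matroid $D$, which is even if $J$ is.

*Proof.* We use the correspondence of Kabadi and Sridhar [KS]. Translate $J$ into $[0,N]^n$. Take disjoint ordered $N$-element sets $E_1,\dots,E_n$. For $X\subseteq\bigcup E_i$ put $\pi(X)=(|X\cap E_i|)_i$, and let $D=\pi^{-1}(J)$.

Let $X,Y\in D$ and $e\in(X\triangle Y)\cap E_i$. If $E_i$ meets both $X\setminus Y$ and $Y\setminus X$, then some exchange of $e$ inside $E_i$ preserves $\pi(X)$. Otherwise, toggling $e$ is a step from $\pi(X)$ toward $\pi(Y)$. A second step, if the jump axiom requires one, is realized by toggling another element of $X\triangle Y$. So $D$ is a delta-matroid.

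The map $\pi$ is a graph map. Sending $x\in J$ to the union of the first $x_i$ elements of each $E_i$ preserves distances and gives a section of $\pi$. ∎

A clique is *dominating* if every vertex is equal or adjacent to one of its members. A graph with a dominating clique is contractible: choosing such a member for each vertex defines a graph map that is close both to the identity and to a constant map.

**Lemma 2.** If $|E|\le4$, or if $D$ is even and $|E|=5$, then $G_D$ has a dominating clique.

*Proof.* In the second case, forgetting one coordinate gives a delta-matroid on four elements with an isomorphic basis graph. In the first, we may add elements that lie in no feasible set. So let $|E|=4$, and suppose there is no dominating clique.

First we show that every complementary pair of sets meets $D$. Suppose $Z,\bar Z\notin D$ and $X=Z\triangle\{e\}\in D$. The feasible sets at distance 1 from $Z$ form a clique $K$. Let $Y\in D$.

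- If $e\notin X\triangle Y$, then $d(X,Y)\le2$, because $Y\ne\bar Z$.
- If $e\in X\triangle Y$, the exchange axiom gives a member of $K$ at distance $d(X,Y)-2\le2$ from $Y$.

So $K$ dominates, a contradiction. Hence the family of sets $Z$ with $Z,\bar Z\notin D$ is closed under toggling any element. Since $D\neq\emptyset$, this family is empty.

Each parity class consists of four complementary pairs. Any choice of one feasible set from each of these pairs is a clique that dominates its own class. It fails to dominate some $Y\in D$ of the other parity, so it consists of the four sets at distance 1 from $\bar Y$. Two different quadruples of this form share at most two members. Hence no complementary pair lies wholly in $D$, since otherwise we could change a single choice.

Replace every feasible set $X$ by $X\triangle\bar Y$. Now $E$ and all singletons are feasible, and no 3-set is. Exchanging from $\{i\}$ toward $E$ at $j$ shows that every 2-set $\{i,j\}$ is feasible. So $D$ contains a complementary pair, a contradiction. ∎

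**Lemma 3.** If $\dim P_D\le4$, then $G_D$ is contractible.

*Proof.* Join $i,j\in E$ when $P_D$ has an edge parallel to $\mathbf e_i\pm\mathbf e_j$. Let $E_s$ be the components of this graph. Let $D_s$ be the projection of $D$ to $E_s$; it is a delta-matroid.

We claim that $D=\prod D_s$. Given $X_s\in D_s$, choose linear functionals $\ell_s$ on $\mathbb R^{E_s}$ that are uniquely maximized over $D_s$ at $X_s$. Take a vertex of $P_D$ maximizing $\sum\ell_s$. Each edge at this vertex changes at most one $\ell_s$, so no edge increases any $\ell_s$. The vertex therefore maximizes every $\ell_s$ and equals $\bigcup X_s$. This proves the claim.

A spanning tree of $E_s$ gives $|E_s|-1$ independent edge directions. If $D_s$ is not even, then $P_{D_s}$ also has an edge parallel to some $\mathbf e_i$, and so it has dimension $|E_s|$. Thus each even factor has at most five elements, and the non-even factors together have at most four.

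Merge the non-even factors into one. Distinct members of an even factor are at distance at least 2, so $G_D$ is the Cartesian product of the basis graphs of the resulting factors. Each of these is contractible by Lemma 2. ∎

## 4. Proof of the vanishing statements

Let $C^\partial\subseteq C_*(G_D)$ be the subcomplex generated by the cubes whose image lies in a proper face of $P_D$.

**Lemma 4.** If $\dim P_D\ge k+2$ and $G_F$ is $k$-acyclic for every nonempty proper face $F$, then $C^\partial$ is $k$-acyclic.

*Proof.* Consider the double complex
$$K_{p,q}=\bigoplus_{F_0\subsetneq\dots\subsetneq F_p}C_q(G_{F_0}),$$
where the sum runs over chains of nonempty proper faces. The horizontal differential is the alternating sum of omissions of a face.

For a fixed nondegenerate cube, the proper faces containing its image form a poset that is empty or has a least element. So the horizontal homology is $C^\partial$, concentrated in $p=0$. The total complex therefore computes $H_*(C^\partial)$.

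If we take vertical homology first, the rows $1\le q\le k$ vanish. Row $0$ becomes the chain complex of the barycentric subdivision of $\partial P_D$. Hence $H_j(C^\partial)\cong H_j(\partial P_D)$ for $j\le k$. Finally, $\partial P_D$ is a sphere of dimension at least $k+1$. ∎

An element that lies in all feasible sets, or in none, can be deleted without changing $G_D$. In the rest of this section we assume there are no such elements.

A cube *uses* $e\in E$ if $e$ belongs to some but not all of its values. A cube that does not use every element lies in $C^\partial$. A 2-cube uses at most four elements: each used element changes along at least two of its four edges, and each edge changes at most two elements.

**Lemma 5.** If $D$ is even, $|E|\ge6$, and $\dim P_D\ge4$, then $C_3(G_D)=C_3^\partial+\partial C_4(G_D)$.

*Proof.* Let $g$ be a 3-cube using every element. It suffices to find a close cube $h$ such that no facet of $[g,h]$ other than $g$ uses every element.

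For $e\in E$, the edges of $Q_3$ along which $e$ changes form a nontrivial cut. The sizes of these cuts sum to at most $2\cdot12=24$. A nontrivial cut of $Q_3$ has at least three edges. A cut with three edges cuts off a vertex, and a cut with four cuts off an edge or a facet.

*Case 1: the cut of some $e$ cuts off a vertex or an edge $S$.*

Name the coordinates so that $S$ lies in the facet $\tau=\{x_1=0\}$. Put $h(x)=g(x^1)$ for $x\in S$, and $h(x)=g(x)$ otherwise.

If $x\in S$ is adjacent to $y\notin S$, then $g(x^1)$ and $g(y)$ are both at distance 1 from $g(x)\triangle\{e\}$. So they are equal or adjacent. It follows that $h$ is a graph map. It is close to $g$ and does not use $e$.

The side facet over any facet $\tau'\ne\tau$ has image $g(\tau')$, so it uses at most four elements.

The side facet over $\tau$ has image $g(\tau)\cup\{g(x^1):x\in S\}$. Write $g(x^1)=g(x)\triangle\{e,u_x\}$ for $x\in S$. The square $g|_\tau$ uses at most four elements, one of which is $e$. So this side facet uses at most five elements, except possibly when $S=\{x,y\}$ and $u_x,u_y$ are distinct and unused by $g|_\tau$. In that situation $d(g(x^1),g(y^1))\le2$ forces $g(x)=g(y)$. Then $g|_\tau$ has at most three nonconstant edges and uses at most three elements. Again the total is at most five.

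*Case 2: there is no such $e$.*

Then $|E|=6$, every cut cuts off a facet, and exactly two elements change in each direction of $Q_3$. These three pairs give a word notation in which $g(x)=x$. Since $\dim P_D>3$, some feasible word has a sign. By parity it has exactly two.

*Claim: some feasible word with two signs stays feasible when its digit is changed.*

We use a standard consequence of the exchange axiom. If $X,Y\in D$ and $d(X,Y)=4$, then $X\triangle Y$ splits into two pairs $q,q'$ with $X\triangle q,\ X\triangle q'\in D$. Indeed, the pairs $q\subset X\triangle Y$ with $X\triangle q\in D$ cover all four elements, by exchange from $X$. They have no common element, by exchange from $Y$. So they form neither a triangle nor a star, and two of them are disjoint.

Suppose the claim fails. After renaming, $(u,v,0)\in D$ for some signs $u,v$, and $(u,v,1)\notin D$. For digits $a,b$, apply the preceding fact to $(u,v,0)$ and $(a,b,1)$. It gives a sign $w_{ab}$ with
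$$(u,b,w_{ab})\in D\qquad\text{and}\qquad(a,v,-w_{ab})\in D.$$
Since the claim fails, $w_{ab}\ne w_{a'b'}$ whenever $b\ne b'$ or $a\neq a'$. This requires four distinct signs, which is impossible. The claim follows.

After renaming positions, $(u,v,0)$ and $(u,v,1)$ are both feasible. Put $h(x)=(u,v,x_3)$. This cube is close to $g$ and uses only $p_3$. The side facets with $x_3$ fixed do not use $p_3$. For $l=1,2$, the side facets with $x_l$ fixed use only one element of $p_l$. ∎

**Proposition 6.** For every delta-matroid $D$, the graph $G_D$ is 2-acyclic. If $D$ is even, it is 3-acyclic.

*Proof.* Put $k=3$ if $D$ is even and $k=2$ otherwise. We use induction on $\dim P_D$. By Lemmas 2 and 3, we may assume that $\dim P_D\ge5$, and that $|E|\ge6$ if $D$ is even. By induction and Lemma 4, $C^\partial$ is $k$-acyclic.

Since $|E|\ge5$, every cube of dimension at most 2 lies in $C^\partial$. If $D$ is even, Lemma 5 shows that every 3-cycle is homologous to a cycle in $C^\partial$. Hence $H_j(C^\partial)\to H_j(G_D)$ is surjective for $j\le k$. ∎

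**Proof of (a) and (b).** Let $D$ be a delta-matroid. The equality $A_1(G_D)=0$ is [DK, Theorem 1.2]. We recall the argument in our setting.

An edge $XY$ of $G_D$ lies in a face of dimension at most 2, obtained by fixing the coordinates outside $X\triangle Y$. By Lemma 3, it is homotopic relative to its ends to a path along edges of $P_D$. Again by Lemma 3, the boundary of every 2-face is null-homotopic in the complex of (F1). Since the 2-skeleton of $P_D$ is simply connected, $A_1(G_D)=0$.

Proposition 6 and (F3) now give (a) and (b) for delta-matroids. Lemma 1 extends them to finite jump systems. For infinite $J$, any pair of vertices, and the image of any based grid map, lie in a bounded box. A nonempty intersection of $J$ with such a box is a finite jump system, so the general case follows. ∎

## 5. The two examples

### The delta-matroid $D_6$

Let $E=\mathbb Z_6$ and $p_l=\{2l,2l+1\}$ for $l\in\mathbb Z_3$. In position $l$, let the letters $0,1,-,+$ denote $\emptyset,\ p_l,\ \{2l\},\ \{2l+1\}$, respectively.

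Words with only digits or only signs are feasible. Any other word $z$ has a unique position $m$ such that $z_m$ is a digit and $z_{m+1}$ is a sign. If $\nu$ is its number of signs, we declare it feasible exactly when
$$z_{m+1}=(-1)^{z_m+\nu}.\tag{1}$$
Explicitly, the 24 infeasible sets are
$$\{1\},\qquad\{1,2,3\},\qquad\{0,2\},\qquad\{0,3\},$$
their translates by $2$ and $4$, and the complements of all these.

Each infeasible set has exactly one infeasible set at distance 1. For the four displayed sets, these are $\{1,4\}$, $\{1,2,3,5\}$, $\{0,1,2\}$ and $\{3\}$.

This implies the exchange axiom. Let $X,Y$ be feasible, let $e\in X\triangle Y$, and suppose $X\triangle\{e\}$ is infeasible. If $d(X,Y)=2$, exchange to $Y$. Otherwise there are at least two choices of $e'\ne e$, and at most one fails. So $D_6$ is a delta-matroid.

### The matroid $R_8$

Let $\mathbb F_4=\{0,1,\omega,\omega^2\}$, and view $E=\mathbb F_2\times\mathbb F_4$ as a three-dimensional space over $\mathbb F_2$. It has 14 affine planes, among them $B_0=\{0\}\times\mathbb F_4$ and $B_1=\{1\}\times\mathbb F_4$. The bases of $R_8$ are all 4-sets except the twelve planes other than $B_0$ and $B_1$. Two planes share at most two points, so this is a sparse paving matroid. It is known as the real affine cube [Ox].

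For $j\in\mathbb F_4$, put $a_j=(0,\omega j)$, $b_j=(1,j)$ and $p_j=\{a_j,b_j\}$. In position $j$, let $0,1,-,+$ denote $\{a_j\},\ \{b_j\},\ \emptyset,\ p_j$, respectively.

The twelve non-bases are the sets $\{a_i,a_j,b_l,b_m\}$ with $l+m=\omega(i+j)\neq0$. With the positions ordered $0,1,\omega,\omega^2$, one of them is $(+,0,1,-)$. The defining condition is preserved by the twelve maps $j\mapsto\alpha j+\beta$ with $\alpha\ne0$, which are the even permutations of $\mathbb F_4$. Therefore:

> The bases of $R_8$ are the words with equally many $+$ and $-$, except for the even rearrangements of $(+,0,1,-)$.

### Common properties

From now on, $(D,k)$ is $(D_6,3)$ or $(R_8,4)$, so that $|E|=2k$. In both cases $D$ is closed under complementation and contains all digit words. Let $f:Q_k\to G_D$ be the inclusion of the digit words. The descriptions above also give:

**(H)** In any word with one or two signs, the digits can be chosen so that the word is infeasible.

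A *symmetry* is an isometry of $(2^E,d)$ that preserves $D$. It commutes with complementation, because $\bar X$ is the unique set farthest from $X$. Let $\mathcal Q$ be the set of cubes $\phi\circ f\circ\sigma$, where $\phi$ is a symmetry and $\sigma\in\operatorname{Aut}(Q_k)$.

Call a $k$-cube $g$ *central* if $g(\bar x)=\overline{g(x)}$ for all $x$. Every member of $\mathcal Q$ is central and injective.

**Lemma 7.** A central cube $g$ whose image contains a digit word belongs to $\mathcal Q$.

*Proof.* Label each edge $xy$ of $Q_k$ by $g(x)\triangle g(y)$. Along a shortest path between opposite vertices, the $k$ labels have size at most 2 and cover $E$. So they partition $E$ into pairs. In any square of $Q_k$, consecutive labels are therefore disjoint, and hence opposite labels are equal. Thus
$$g(x)=g(0)\triangle\bigcup_{x_l=1}q_l$$
for a perfect matching $\{q_l\}$ of $E$.

*The case $D_6$.* Swap $0\leftrightarrow1$ in position $m$ and, at the same time, $+\leftrightarrow-$ in position $m+1$. By (1), this is a symmetry. These symmetries generate a group that is transitive on digit words, so we may assume $g(0)=\emptyset$. Then every $q_l$ is feasible.

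The feasible pairs containing an even element $t$ are $\{t,t\pm1\}$. So the matching is $\{01,23,45\}$ or $\{12,34,50\}$. The map $t\mapsto-t$ preserves the list of infeasible sets and exchanges these two matchings. Hence $g\in\mathcal Q$.

*The case $R_8$.* All bases have the same size, so the values of $g$ are the 16 transversals of the matching. Let $v_l\neq0$ be the sum of the two elements of $q_l$. The four vectors $v_l$ sum to zero, so no subfamily of odd size sums to zero. Hence there is an $\mathbb F_2$-linear functional equal to 1 on every $v_l$. Its kernel is a plane and a transversal. It is therefore a basis, and so it is $B_0$.

The pairs are thus $\{(0,z),(1,\rho(z))\}$ for a permutation $\rho$ of $\mathbb F_4$. Every permutation of $\mathbb F_4$ is $\mathbb F_2$-affine. Suppose $\rho(z)+\rho(z')=z+z'$ for some $z\ne z'$. Then the transversal that meets $B_1$ in exactly these two pairs sums to zero, so it is a non-basis. This is impossible. So the linear part of $\rho$ fixes no nonzero vector, and $\rho(z)=\omega^{\pm1}z+t$.

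The symmetries $(s,z)\mapsto(s,z+st)$ and $(s,z)\mapsto(s,z^2)$ generate a group that is transitive on these eight matchings. The matching of $f$ is one of them, so $g\in\mathcal Q$. ∎

## 6. The cubes close to $f$

A cube $h$ *flips* the facet $\{x_l=\delta\}$ of $Q_k$ if $h(x)=x^l$ for all $x$ in that facet.

**Lemma 8.** If $h$ is close to $f$ and flips no facet, then $h\in\mathcal Q$.

*Proof.* Put
$$\varepsilon(x)=h(x)\triangle x,\qquad T(x)=\{l:\varepsilon(x)\cap p_l\neq\emptyset\}.$$
Then $|T(x)|\le|\varepsilon(x)|\le2$. We may assume $h\ne f$.

**Step 1: a closed set of vertices.** A *move* is a passage from $x$ to $y=x^m$, where $\varepsilon(x)\neq\emptyset$ and $m\notin T(x)$. The set
$$h(x)\triangle h(y)=p_m\triangle\varepsilon(x)\triangle\varepsilon(y)$$
has at most two elements. If $m\notin T(y)$, this forces $\varepsilon(y)=\varepsilon(x)$, and we call $m$ *free* at $x$. If $m\in T(y)$, we call $m$ an *exit* at $x$. For every move,
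$$\varepsilon(y)\setminus p_m\subseteq\varepsilon(x),\qquad|\varepsilon(y)|\ge|\varepsilon(x)|.\tag{2}$$
This is clear if $m$ is free or if $\varepsilon(y)=p_m$. Otherwise $\varepsilon(y)$ consists of one element of $p_m$ together with a set $Z$ satisfying $|Z|\le1$ and $|Z\triangle\varepsilon(x)|\le1$. Then (2) follows because $\varepsilon(x)\ne\emptyset$.

In particular, $T(y)\subseteq T(x)\cup\{m\}$. Also, if $h(x)$ and $h(y)$ both have a sign in some position, it is the same sign.

Suppose $m$ is free at $x$. Then it is free at $x^m$. For any other move $x\to x^n$, both $T(x^n)$ and $T(x^{mn})$ lie in $T(x)\cup\{n\}$, so $m$ is also free at $x^n$. Thus moves never lose a free direction.

Among the vertices with $\varepsilon\neq\emptyset$, choose one maximizing $|\varepsilon|$ plus the number of free directions. Let $W$ be the set of vertices reachable from it by moves. Both $|\varepsilon|$ and the set $\Phi$ of free directions are constant on $W$. Let $L$ be the complement of $\Phi$. For $x\in W$ we have $\emptyset\ne T(x)\subseteq L$, and the exits at $x$ are exactly the elements of $L\setminus T(x)$.

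Taking one exit leaves every other exit an exit. Hence
$$T(x^{mn})=\{m,n\}\quad\text{if $m\ne n$ are exits at }x\in W.\tag{3}$$
For the same reason, three exits at one vertex would produce a vertex with $|T|\ge3$. So there are at most two.

Every $x\in W$ has an exit. Otherwise $\varepsilon$ is constant on the subcube through $x$ spanned by the directions outside $T(x)$. If $\varepsilon(x)=p_l$, this means that $h$ flips a facet. If not, $h(x)$ has signs exactly in the positions $T(x)$, and every choice of its digits is feasible. This contradicts (H).

Consequently $|L|\in\{2,3,4\}$.

**Step 2: $|L|=2$.** Here $|T|=1$ on $W$. Successive exits alternate between the two directions of $L$, so $W=Q_k$.

If $|\varepsilon|=2$, then $h$ is a quarter turn in these two coordinates. It is an automorphism of $Q_k$, so $h\in\mathcal Q$.

If $|\varepsilon|=1$, then $D=D_6$ and $\Phi=\{m\}$ for some $m$. Choose $x$ with $T(x)=\{m+1\}$. Both $h(x)$ and $h(x^m)$ are feasible, contradicting (1).

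**Step 3: $|L|=4$.** Here $D=R_8$, and $h(x)$ has one $+$ and one $-$ for each $x\in W$. Taking an exit $m$ leaves one sign in place and *carries* the other sign to position $m$.

Let $m,n$ be the exits at $x$, and compare the two routes to $x^{mn}$ using (3). We see that $m$ and $n$ carry different signs. We also see that taking one exit does not change which sign the other carries.

Say $h(x)$ has $-$ in position $i$ and $+$ in position $j$, and $m$ carries $-$. At $x^m$ the exit $n$ still carries $+$, so the exit $i$ carries $-$ back to position $i$. In the same way, the exits $n$ and then $j$ carry $+$ away and back.

So the values of $h$ at $x$, $x^{mi}$, $x^{nj}$ and $x^{minj}$ all have $-$ in position $i$ and $+$ in position $j$. They realize all four choices of digits. This contradicts (H).

**Step 4: $|L|=3$.** Some vertex of $W$ has $|T|=2$, either directly or by (3). So $|\varepsilon|=2$ on $W$, and each $x\in W$ has one of the following types, with $m\in L$.

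- Type $t_m$: $h(x)=x^m$. The exits are the other two elements of $L$.
- Type $s_m$: $h(x)$ has signs in the two positions $L\setminus\{m\}$. The only exit is $m$.

There is a cyclic order $m\mapsto m+1$ on $L$ such that
$$h(x)_{m+1}=(-1)^{x_m}\quad\text{whenever $x\in W$ has type }s_m.\tag{4}$$
For $D_6$ this is (1). For $R_8$, let $\Phi=\{r\}$. Call a word on $L$ with one digit and two opposite signs *good* if both of its extensions by a digit in position $r$ are bases. The restriction of $h(x)$ to $L$ is good, because $r$ is free. By the description of $R_8$, goodness is preserved by rotating $L$. It is reversed by changing the digit, and also by swapping the signs. So for one of the two cyclic orders on $L$, the good words are the rotations of $(0,+,-)$ and $(1,-,+)$. This proves (4).

We now suppress the free coordinate, if there is one. On $W$, the function $\varepsilon$ does not depend on that coordinate, and the arguments below apply to both of its values.

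*Fact A. No path $x\to x^m\to x^{mn}$ in $W$ has types $s_m,s_n,s_m$.*

Suppose one does, and let $l$ be the third element of $L$. The three values of $h$ have the same sign $\gamma$ in position $l$. The first and last have opposite digits in position $m$, so by (4) they have opposite signs in position $m+1$. Therefore $m+1=n$ and $n+1=l$. Applying (4) at $x^m$ gives $\gamma=(-1)^{x_n}$.

We also have $d(h(x),h(x^{mn}))=4$. The word $h(x^n)$ is within distance 2 of both, so it too has $\gamma$ in position $l$. Since $x^n$ is reached from $x^{mn}$ by the exit $m$, it lies in $W$ and has type $s_n$. Now (4) gives $\gamma=-(-1)^{x_n}$, a contradiction.

*Fact B. Consider a hexagon in $W$ whose opposite vertices are opposite in the 3-cube, with successive types $s_m,s_n,s_l,s_m,s_n,s_l$, where $L=\{m,n,l\}$. Then $h$ takes complementary values at opposite vertices of the hexagon.*

The digits at opposite vertices are opposite. Each position $i\in L$ holds a sign at four vertices, which form two opposite edges of the hexagon. Along each of these edges the sign is constant, because the other two positions already contribute 2 to the distance. By (4), applied to the two vertices of type $s_{i-1}$, the two edges have opposite signs. This proves Fact B.

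*Case 4a: no vertex of $W$ has a type $t_m$.*

Consecutive exits differ. By Fact A they repeat in a pattern $m,n,l,m,n,l$. They trace a hexagon $x,x^m,x^{mn},x^{mnl},x^{nl},x^l$ to which Fact B applies. Listing the positions in the order $m,n,l$, we get signs $\alpha,\beta,\gamma$ with
$$h(x)=(x_m,\beta,\gamma),\qquad h(x^{mn})=(\alpha,-\beta,x_l),\qquad h(x^{nl})=(-\alpha,1-x_n,-\gamma).$$
These are the values at the three neighbours of $x^n$, and they differ from the digit word $x^n$ in three disjoint pairs of elements. So the distances from any word $Y$ to them sum to at least $6+d(Y,x^n)$. Taking $Y=h(x^n)$ gives $h(x^n)=x^n$.

Likewise $h$ fixes the opposite vertex $x^{ml}$. Hence $h$ is central and its image contains a digit word. By Lemma 7, $h\in\mathcal Q$.

*Case 4b: some $x\in W$ has type $t_m$.*

Let $n,l$ be its exits, and put $y=x^{mnl}$. By (3), $x^{nl}$ has type $s_m$, and its exit leads to $y$. By (2), $x^n$ has type $t_n$ or $s_l$, and $x^l$ has type $t_l$ or $s_n$.

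Suppose $x^n$ has type $t_n$. By (3), $y$ has type $s_n$. Then $x^l$ cannot have type $t_l$, since that would give $y$ type $s_l$. So $x^l\to x^{nl}\to y$ has types $s_n,s_m,s_n$, contradicting Fact A.

Hence $x^n$ has type $s_l$, and by symmetry $x^l$ has type $s_n$. By Fact A, $y$ has neither of these two types. Since $m\in T(y)$, it has type $t_m$.

Applying the same reasoning to $y$, we find that the hexagon
$$x^n,\ x^{nl},\ x^l,\ x^{ml},\ x^m,\ x^{mn}$$
has types $s_l,s_m,s_n,s_l,s_m,s_n$. So Fact B applies. The two remaining values, $h(x)=x^m$ and $h(y)=x^{nl}$, are complementary digit words. Thus $h$ is central, and $h\in\mathcal Q$ by Lemma 7. ∎

## 7. Proof of (c)

We detect a homology class by counting cubes modulo 2. The idea of counting the occurrences of a single rigid cube comes from [BGJW] and was developed in [GJ]. Here we count the whole orbit $\mathcal Q$.

Let $c:C_k(G_D)\to\mathbb Z/2$ equal 1 on the cubes of $\mathcal Q$ and 0 on all other cubes. This is well defined because the cubes of $\mathcal Q$ are nondegenerate.

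**The map $c$ vanishes on boundaries.** We show that every $(k+1)$-cube has an even number of facets in $\mathcal Q$. Suppose it has at least one. After applying a symmetry and an automorphism of $Q_{k+1}$, it has the form $[f,h]$.

In the side facet over $\{x_l=\delta\}$, the vertex opposite $(x,1)$ has value $\overline{x^l}$. So this side facet is central only if $h$ flips $\{x_l=\delta\}$. Conversely, if $h$ flips that facet, then the side facet is $f$ composed with an automorphism of $Q_k$. Thus the side facets in $\mathcal Q$ correspond exactly to the flipped facets.

Two facets in different directions intersect, so they cannot both be flipped. Three cases remain.

1. No facet is flipped. Then $h\in\mathcal Q$ by Lemma 8, and the count is 2.
2. Exactly one facet is flipped. A central cube that flips a facet also flips the opposite facet. So $h\notin\mathcal Q$, and the count is 2.
3. Two opposite facets are flipped. Then $h$ is a reflection of $Q_k$, and the count is 4.

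**There is a cycle on which $c=1$.** The image of $f$ spans a $k$-dimensional affine space that contains no word with a sign. Since $D$ has feasible words with signs, $\dim P_D\ge k+1$. By Proposition 6, the graph of every nonempty proper face is $(k-1)$-acyclic. Lemma 4 therefore gives $H_{k-1}(C^\partial)=0$.

Each facet of $f$ fails to use some pair $p_l$, so $\partial f$ is a cycle in $C^\partial$. Choose $w\in C_k^\partial$ with $\partial w=\partial f$.

Since $D$ is closed under complementation, $(\tfrac12,\dots,\tfrac12)$ is a centre of symmetry of $P_D$ and lies in its relative interior. So no proper face contains two complementary sets. Hence no central cube occurs in $w$, and $c(f-w)=1$.

Thus $f-w$ is a cycle that is not a boundary, and $H_k(G_D)\neq0$. By parts (a) and (b), $A_j(G_D)=0$ for $1\le j<k$. By (F3), $A_k(G_D)\cong H_k(G_D)\neq0$. That is,
$$A_3(G_{D_6})\ne0\qquad\text{and}\qquad A_4(G_{R_8})\ne0.\qquad∎$$

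## References

- [As] Y. Asao, *Magnitude homology and path homology*, arXiv:2201.08047.
- [BC] A. Bouchet and W. H. Cunningham, *Delta-matroids, jump systems, and bisubmodular polyhedra*, SIAM J. Discrete Math. 8 (1995), 17–32.
- [BCW] H. Barcelo, V. Capraro and J. A. White, *Discrete homology theory for metric spaces*, Bull. London Math. Soc. 46 (2014).
- [BGJW] H. Barcelo, C. Greene, A. S. Jarrah and V. Welker, *Discrete cubical and path homologies of graphs*, Algebraic Combinatorics 2 (2019).
- [BGW] A. V. Borovik, I. M. Gelfand and N. White, *Coxeter matroid polytopes*, Ann. Comb. 1 (1997), 123–134.
- [BKLW] H. Barcelo, X. Kramer, R. Laubenbacher and C. Weaver, *Foundations of a connectivity theory for simplicial complexes*, Adv. in Appl. Math. 26 (2001), 97–128.
- [CK] D. Carranza and K. Kapulkin, *Cubical setting for discrete homotopy theory, revisited*, Compos. Math. (2024); arXiv:2202.03516.
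- [DK] C. Ding and D. Kim, *A polyhedral approach to homotopy theorems in matroid theory*, arXiv:2607.22993.
- [GJ] C. Greene and S. S. Jamil, *Monophobic neighborhoods of cubes*, arXiv:2610.14502.
- [GS] I. M. Gelfand and V. V. Serganova, *Combinatorial geometries and the strata of a torus on homogeneous compact manifolds*, Uspekhi Mat. Nauk 42 (1987), 107–134.
- [KS] S. N. Kabadi and R. Sridhar, *Δ-matroid and jump system*, J. Appl. Math. Decis. Sci. 2005, no. 2, 95–106.
- [Ma] S. B. Maurer, *Matroid basis graphs. I*, J. Combin. Theory Ser. B 14 (1973), 216–240.
- [MNST] R. Misawa, Y. Nishimura, T. Saito and Y. Tanaka, *Combinatorial criteria for diagonality in magnitude homology*, arXiv:2611.36993.
- [Ox] J. Oxley, *Matroid Theory*, 2nd ed., Oxford University Press, 2011.
- [We] W. Wenzel, *Maurer's homotopy theory and geometric algebra for even Δ-matroids*, Adv. in Appl. Math. 17 (1996), 27–62.
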